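\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mysubsection}[1]{\par\medskip\noindent{\bfseries #1.}\nopagebreak\par}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tens}{\otimes}
\DeclareMathOperator{\cl}{cl}
\let\phi\varphi
\let\epsilon\varepsilon
\let\subset\subseteq

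\begin{document}

\title{Semistability and componentwise products\\ of linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randriambololona proved that the tensor product of two semistable linear codes is semistable.
We show that, for codes of length $n$, this can already be seen on $n$ of the $n^2$ coordinates.
If the dimensions are $k$ and $l$, and $n$ is a multiple of $kl$ above a polynomial threshold,
then over any field the coordinates of the tensor product can be partitioned into the graphs of $n$ permutations,
each giving a semistable componentwise product of dimension $kl$.
The result extends to canonical filtrations of unstable codes, and to all tensor products of matroids.

We then remove the threshold, at the cost of a weaker conclusion.
In characteristic zero, such permutations can be chosen to cover all coordinates equally often.
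In characteristic at least $k+l$, one of them passes through each coordinate.
The tetracode and the hexacode show that, for short codes in small characteristic, there may be none.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Whenever objects have slopes and can be multiplied, one asks whether semistability survives multiplication.
For linear codes, slopes were introduced by Randriambololona~\cite{Ran2016}.
An $[n,k]$-code with full support is semistable if each of its subcodes $C'$ has support size at least $(n/k)\dim C'$.
Using Schaathun's work on higher weights~\cite{Schaathun}, he proved that if $A$ and $B$ are semistable, then so is $A\tens B$ \cite[\S4]{Ran2016}.

Codes of the same length $n$ can be multiplied in a second way.
For a permutation $\sigma$, let $A*B^\sigma$ be the span of the words $(x_iy_{\sigma(i)})_{1\leq i\leq n}$, for $\mathbf{x}\in A$ and $\mathbf{y}\in B$.
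This \emph{componentwise product} is what remains of $A\tens B$ when only the coordinates on the graph of $\sigma$ are kept.
Its length is $n$ instead of $n^2$, the least possible if every coordinate of $A$ and $B$ is to be used.
But it can have smaller dimension than $A\tens B$, and an example in \cite[\S4]{Ran2016} shows that it can be unstable even when $A$ and $B$ are stable.

\vspace{.5\baselineskip}

Our main result is that $A\tens B$ can nevertheless be cut into semistable componentwise products.
Let $A$ and $B$ be semistable codes of dimensions $k$ and $l$ over any field, and suppose
\[
kl\mid n\qquad\text{and}\qquad n\geq 8(kl)^3(k+l)^4\log n.
\]
Then \emph{there are permutations $\sigma_1,\dots,\sigma_n$, whose graphs partition the coordinates of $A\tens B$,
such that every $A*B^{\sigma_c}$ is a semistable $[n,kl]$-code.}
Adding up support sizes over these $n$ pieces gives back the theorem of~\cite{Ran2016}, for codes of all lengths (Corollary~\ref{corsst} and Remark~\ref{recover}).
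Theorem~\ref{latin} is more general. It allows unstable codes, in which case each piece carries the whole canonical filtration of $A\tens B$.
It also holds for tensor products of matroids, a setting left aside in~\cite{Ran2016}.

The divisibility condition cannot be dropped, but one would like to drop the lower bound on $n$.
Over an arbitrary field this is impossible: we give counterexamples over $\F_3$ and $\F_4$.
Theorem~\ref{short} gives a positive result for all multiples $n$ of $kl$ when the characteristic is not too small.
In characteristic zero, the partition exists in the fractional sense.
In characteristic at least $k+l$, each coordinate of $A\tens B$ lies on a suitable permutation.
We do not know whether a true partition always exists in these two cases.

\vspace{.5\baselineskip}

Several other tensor product theorems are now available.
Andr\'e~\cite{Andre} gave an elementary proof for multi-filtered spaces in any characteristic,
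and Chen and Yuan~\cite{CY} have settled the case of hermitian lattices.
Closest to our subject, Alman, Li and Pratt \cite[\S5]{ALP} describe the Harder-Narasimhan filtration of a tensor product of Kronecker quiver representations over any field.
Since a code is such a representation, with one arrow for each coordinate, this determines the slopes of $A\tens B$.
These results all concern the full product.
In another direction, the dimension of the componentwise product of two \emph{random} codes is estimated in~\cite{Ran2015}.
Here the codes are given, and only the order of the coordinates is at our disposal.
In this respect our problem resembles Rota's basis conjecture~\cite{HR}.

\vspace{.5\baselineskip}

Semistability may hold with no room to spare, so a uniformly random permutation will not do (Example~\ref{repetition}).
The proof of Theorem~\ref{latin} shows that all the semistability inequalities which are close to equality are controlled by a single information set of $A\tens B$.
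This set defines a colouring of the coordinates, and balancing the colours enforces those inequalities exactly.
Randomness takes care of the others.
The proof of Theorem~\ref{short} is algebraic.
It uses the fact that a Specht module of rectangular shape remains irreducible on the stabilizer of a point.

We write $[n]=\{1,\dots,n\}$, and $\log$ for the natural logarithm.
Codes are assumed to have full support. Matroids are finite, nonempty and without loops.

\section{Slopes of products}

\mysubsection{Codes and matroids}

Let $\cM$ be a matroid on a set $E$, with rank function $r$ and closure operator $\cl$.
Its \emph{density} is $d=\#E/r(E)$. It is \emph{semistable}, or uniformly dense, if
\[
\#X\leq d\,r(X)\qquad\text{for all }X\subset E.
\]
It suffices to check this for flats. We use the following facts from \cite[\S\S1--2]{Ran2016}.
\begin{itemize}
\item There is a unique chain $\emptyset=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_N=E$ for which the minors
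$\cM_\alpha=(\cM|E_\alpha)/E_{\alpha-1}$ are semistable, with densities $d_1>\dots>d_N$.
This is the \emph{canonical filtration} of $\cM$.
\item If $\cM$ is the matroid of the columns of a generator matrix of a code $C$,
then the canonical filtration of $C$ consists of the subcodes $\{\mathbf{c}\in C:\mathbf{c}|_{E_\alpha}=0\}$,
and the slopes of $C$ are the $-d_\alpha$. In particular $C$ is semistable if and only if $\cM$ is.
\end{itemize}

We also need Edmonds' theorem~\cite{Edmonds}: for an integer $t\geq1$, a subset $S\subset E$ is a disjoint union of $t$ independent sets
if and only if $\#(S\cap X)\leq t\,r(X)$ for all flats $X$.
Thus a matroid of integer density $d$ is semistable if and only if it is a disjoint union of $d$ bases.

A basis $I$ is \emph{adapted} to $X\subset E$ if $\#(I\cap X)=r(X)$, that is, if $I\cap X$ spans~$X$.
A basis adapted to several sets is adapted to their union, and any chain of subsets has an adapted basis.
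The flats to which $I$ is adapted are the $\cl(S)$ for $S\subset I$.
By submodularity $\cl(S)\cap\cl(S')=\cl(S\cap S')$, so they form a sublattice of the lattice of flats, isomorphic to $2^I$.

\mysubsection{Tensor products}

Let $\cM$ and $\cN$ be matroids on $E$ and $F$, of ranks $k$ and $l$.
A matroid $\cP$ on $E\times F$ is a \emph{tensor product} of $\cM$ and $\cN$ if
\begin{equation}
\label{tensor}
r(X\times Y)=r(X)r(Y)\qquad\text{for all }X\subset E,\ Y\subset F.
\end{equation}
This notion is due to Las Vergnas~\cite{LV}; see also \cite[Th.~3.13]{BGILMS}.
Such a product need not exist, nor be unique.
If $\cM$ and $\cN$ come from codes $A$ and $B$, the matroid of $A\tens B$ is one, and for codes we always mean this one.
We call the elements of $E\times F$ \emph{cells}.

By \eqref{tensor}, if $I$ and $J$ are bases adapted to $X$ and $Y$, then $I\times J$ is a basis of $\cP$ adapted to $X\times Y$.

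\begin{lemma}
\label{columns}
Let $J$ be a basis of $\cN$, and for each $b\in J$ let $X_b\subset E$.
Then $\bigcup_{b\in J}X_b\times\{b\}$ has rank $\sum_{b\in J}r(X_b)$.
\end{lemma}
\begin{proof}
The set $E\times J$ has rank $kl$, and is the union of the $l$ sets $E\times\{b\}$, each of rank $k$.
Hence $\cP|(E\times J)$ is the direct sum of these $l$ copies of $\cM$.
\end{proof}

Let $(E_\alpha)$ and $(F_\beta)$ be the canonical filtrations of $\cM$ and $\cN$.
The minor $\cM_\alpha$ has ground set $T_\alpha=E_\alpha\setminus E_{\alpha-1}$; let $k_\alpha$ be its rank and $d_\alpha$ its density.
Likewise $\cN_\beta$ has ground set $U_\beta=F_\beta\setminus F_{\beta-1}$, rank $l_\beta$ and density $e_\beta$.
List the \emph{blocks} $T_\alpha\times U_\beta$ in an order for which $d_\alpha e_\beta$ is non-increasing.
Let $\cP_{\alpha\beta}$ be the matroid on $T_\alpha\times U_\beta$ obtained from $\cP$ by contracting the earlier blocks and deleting the later ones.

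\begin{lemma}
\label{graded}
The matroid $\cP_{\alpha\beta}$ is a tensor product of $\cM_\alpha$ and $\cN_\beta$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the earlier blocks, and take $X\subset T_\alpha$ and $Y\subset U_\beta$.
Since the densities decrease strictly, $Z$ is a union of rectangles $E_{\alpha'}\times F_{\beta'}$, and
\[
Z\cup(X\times Y)=Z\cup\bigl((E_{\alpha-1}\cup X)\times(F_{\beta-1}\cup Y)\bigr).
\]
Choose a basis $I$ adapted to all the $E_{\alpha'}$ and to $E_{\alpha-1}\cup X$, and choose $J$ similarly.
Then $I\times J$ is adapted to both $Z$ and $Z\cup(X\times Y)$, so their ranks differ by $\#(I\cap X)\cdot\#(J\cap Y)$.
This is the product of the ranks of $X$ in $\cM_\alpha$ and of $Y$ in~$\cN_\beta$.
\end{proof}

\mysubsection{Faithful matchings}

Suppose now $\#E=\#F=n$. By a \emph{matching} we mean the graph of a bijection $E\to F$.
A \emph{Latin square} is a partition of $E\times F$ into $n$ matchings.
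We will work under the divisibility condition
\begin{equation}
\label{div}
t_{\alpha\beta}=\frac{d_\alpha e_\beta}{n}\quad\text{is an integer for all }\alpha,\beta.
\end{equation}
For semistable factors this says that $kl$ divides $n$.
From $\sum_\alpha k_\alpha d_\alpha=\sum_\beta l_\beta e_\beta=n$ we get
\begin{equation}
\label{margins}
d_\alpha=\sum_\beta t_{\alpha\beta}l_\beta,\qquad e_\beta=\sum_\alpha t_{\alpha\beta}k_\alpha.
\end{equation}
So the densities are integers, and each $\cM_\alpha$ and $\cN_\beta$ is a disjoint union of bases.

\begin{definition}
Under \eqref{div}, a matching is \emph{faithful} if it meets each block $T_\alpha\times U_\beta$ in a disjoint union of $t_{\alpha\beta}$ bases of $\cP_{\alpha\beta}$.
\end{definition}

For semistable codes, the graph of $\sigma$ is faithful exactly when $A*B^\sigma$ is semistable of dimension $kl$.
In general we have:

\begin{proposition}
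\label{meaning}
Let $\Sigma$ be a faithful matching. Then the canonical filtration of $\cP|\Sigma$ is the trace on $\Sigma$ of that of $\cP$.
Each step of the latter is spanned by its trace, and the densities are divided by $n$.

Hence, for codes, if $\Sigma$ is the graph of $\sigma$, then the projection $A\tens B\to A*B^\sigma$ is an isomorphism,
which preserves the canonical filtration and divides the slopes by $n$.
\end{proposition}
\begin{proof}
By induction along the list of blocks, the union of any initial segment is spanned by its trace on $\Sigma$.
So the successive minors of $\cP|\Sigma$ are the restrictions to $\Sigma$ of the $\cP_{\alpha\beta}$.
Merge the blocks having the same value $\delta$ of $d_\alpha e_\beta$.
One basis from each of them gives a basis of the merged minor of $\cP|\Sigma$, which is therefore a disjoint union of $\delta/n$ bases.
We obtain semistable minors with strictly decreasing densities $\delta/n$, hence the canonical filtration of $\cP|\Sigma$.

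The same argument applies to $\cP$, with densities $\delta$, since $T_\alpha\times U_\beta$ is a disjoint union of $d_\alpha e_\beta$ products of bases.
The last assertion follows, because a codeword that vanishes on a set vanishes on its closure.
\end{proof}

The products of bases just used are as far from matchings as possible: they repeat a few coordinates of each factor many times.
The difficulty lies in replacing them by bases in which no coordinate is repeated.

\section{Semistability and Latin squares}

\begin{theorem}
\label{latin}
Let $\cM$ and $\cN$ be matroids with $n$ elements, of ranks $k$ and $l$, and let $\cP$ be any tensor product of them.
Suppose that \eqref{div} holds and that
\begin{equation}
\label{large}
t_{\alpha\beta}^2\geq 8kl(k+l)^4\,n\log n\qquad\text{for all }\alpha,\beta.
\end{equation}
Then there is a Latin square all of whose matchings are faithful.
\end{theorem}

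\begin{corollary}
\label{corsst}
Over any field, let $A$ and $B$ be semistable codes with parameters $[n,k]$ and $[n,l]$, where $kl\mid n$ and $n\geq8(kl)^3(k+l)^4\log n$.
Then $[n]^2$ is the disjoint union of the graphs of $n$ permutations $\sigma_c$ such that each $A*B^{\sigma_c}$ is a semistable $[n,kl]$-code.
For $1\leq m\leq n$, the projection of $A\tens B$ onto any $m$ of these graphs is a semistable $[mn,kl]$-code.
\end{corollary}
\begin{proof}
There is one block, with $t=n/kl$, so \eqref{div} and \eqref{large} hold.
For the last assertion, note that a subcode $C'\subset A\tens B$ has at least $t\dim C'$ elements of its support on each graph.
\end{proof}

\begin{remark}
\label{recover}
The case $m=n$ is the theorem of~\cite{Ran2016}, and the hypotheses on $n$ are no restriction for it.
Indeed, repeating all coordinates the same number of times does not affect semistability,
and in this way any two codes can be brought to a common length satisfying these hypotheses.
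\end{remark}

\mysubsection{Adapted bases}

In the next three lemmas, $\cM$ is a matroid of rank $k$ on a set $E$, partitioned into bases $I_1,\dots,I_d$.
Likewise $\cN$ has rank $l$ and its ground set $F$ is partitioned into bases $J_1,\dots,J_e$.
We let $\cP$ be a tensor product of them. We do not assume $\#E=\#F$, as the lemmas will be applied to the $\cP_{\alpha\beta}$.

Say that a flat of $\cM$ is \emph{nearly tight} if the proportion of the $I_i$ that are not adapted to it is less than $1/k^2$.
Define nearly tight flats of $\cN$ in the same way, using the $J_j$ and $1/l^2$.

\begin{lemma}
\label{helly}
Some basis of $\cM$ is adapted to all nearly tight flats.
\end{lemma}
\begin{proof}
Suppose not. For any family of at most $k^2$ nearly tight flats, one of the $I_i$ is adapted to all of them.
So we can choose inductively nearly tight flats $X_1,\dots,X_{k^2}$ such that, for $0\leq s<k^2$,
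some basis is adapted to $X_1,\dots,X_s$ but not to $X_{s+1}$.
Then $X_{s+1}$ is not in the lattice of flats generated by $X_1,\dots,X_s$, $\emptyset$ and $E$.

Let $I$ be a basis adapted to all the $X_s$, and put $S_s=I\cap X_s$.
Then $S_{s+1}$ cannot be obtained from $S_1,\dots,S_s$, $\emptyset$ and $I$ by unions and intersections.
For $x\in I$, let $R_s(x)$ be the intersection of those among $I,S_1,\dots,S_s$ that contain $x$.
Since $S_{s+1}\neq\bigcup_{x\in S_{s+1}}R_s(x)$, there is an $x\in S_{s+1}$ with $R_s(x)\not\subset S_{s+1}$,
and then $R_{s+1}(x)\subsetneq R_s(x)$.
So the integer $\sum_{x\in I}\#R_s(x)$ decreases strictly at each of the $k^2$ steps.
This is absurd, because it starts at $k^2$ and remains positive.
\end{proof}

Fix such a basis $I$ of $\cM$, and likewise a basis $J$ of $\cN$.
For a flat $Z$ of $\cP$, let $\epsilon(Z)$ be the proportion of pairs $(i,j)$ for which $I_i\times J_j$ is not adapted to~$Z$.
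These $de$ bases partition $E\times F$, so
\begin{equation}
\label{gap}
\#Z\leq de\,\bigl(r(Z)-\epsilon(Z)\bigr).
\end{equation}

\begin{lemma}
\label{transfer}
If $\epsilon(Z)<1/(k^2+l^2+1)$, then $I\times J$ is adapted to $Z$.
\end{lemma}
\begin{proof}
By \eqref{tensor}, the columns $Z_b=\{a:(a,b)\in Z\}$ are flats of $\cM$, and the rows $Z^a=\{b:(a,b)\in Z\}$ are flats of $\cN$.
For any bases $I'$ and $J'$, Lemma~\ref{columns} gives
\begin{equation}
\label{chain}
\#\bigl(Z\cap(I'\times J')\bigr)=\sum_{b\in J'}\#(Z_b\cap I')\leq\sum_{b\in J'}r(Z_b)\leq r(Z).
\end{equation}
So $I'\times J'$ is adapted to $Z$ if and only if $I'$ is adapted to each $Z_b$, $b\in J'$, and the last inequality is an equality.
This second condition does not involve $I'$. The same holds with rows in place of columns.

Call $j$ good if the proportion of indices $i$ for which $I_i\times J_j$ is not adapted to $Z$ is less than $1/k^2$.
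Then the last inequality in \eqref{chain} is an equality for $J'=J_j$, and the flats $Z_b$, $b\in J_j$, are nearly tight.
Hence $I\times J_j$ is adapted to $Z$.
By Markov's inequality, the proportion of indices $j$ that are not good is at most $k^2\epsilon(Z)$.
Symmetrically, $I_i\times J$ is adapted to $Z$ except for a proportion at most $l^2\epsilon(Z)$ of the indices $i$.
By our hypothesis there is thus a pair $(i,j)$ for which the three bases
\[
I_i\times J_j,\qquad I\times J_j,\qquad I_i\times J
\]
are all adapted to $Z$.

Both $I_i$ and $I$ are adapted to the flats $Z_b$, $b\in J_j$, hence to every intersection of them.
So they have the same number of elements in each such intersection.
By inclusion-exclusion there is a bijection $a\mapsto a'$ from $I_i$ to $I$ such that $a$ and $a'$ lie in the same flats $Z_b$, $b\in J_j$.
This means $Z^a\cap J_j=Z^{a'}\cap J_j$.
By the row version of \eqref{chain}, $J_j$ is adapted to the flats $Z^a$ and $Z^{a'}$, so $Z^a=Z^{a'}$. Therefore
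\[
\#\bigl(Z\cap(I\times J)\bigr)=\sum_{a\in I_i}\#(Z^{a'}\cap J)=\sum_{a\in I_i}\#(Z^{a}\cap J)=r(Z),
\]
the last equality holding because $I_i\times J$ is adapted to $Z$.
\end{proof}

\mysubsection{Colourings}

\begin{lemma}
\label{colour}
There are maps $\phi:E\to I$ and $\psi:F\to J$, whose fibres have cardinality $d$ and $e$ respectively, with the following property.
If $I\times J$ is adapted to a flat $Z$, then $(\phi\times\psi)(Z)\subset Z\cap(I\times J)$.
In particular, $Z$ meets at most $r(Z)$ fibres of $\phi\times\psi$.
\end{lemma}
\begin{proof}
We use Brualdi's exchange argument~\cite{Brualdi}.
For $a\in E$, consider the smallest subset of $I$ that spans $a$.
For any $m$ elements of $I_i$, the union of these subsets has at least $m$ elements.
By Hall's theorem there is a bijection $\phi:I_i\to I$ that sends each $a$ into its subset, so that $(I\setminus\{\phi(a)\})\cup\{a\}$ is a basis.
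Doing this for all $i$ defines $\phi$, and $\psi$ is defined likewise.

Let $(a,b)\in Z$. Put $X=I\setminus\{\phi(a)\}$ and $Y=J\setminus\{\psi(b)\}$, and let $H=(X\times F)\cup(E\times Y)$.
The basis $(X\cup\{a\})\times(Y\cup\{b\})$ is adapted to $H$, and its element $(a,b)$ is not in $H$. So $(a,b)\notin\cl(H)$.
As $Z\cap(I\times J)$ spans $(a,b)$, it is not contained in $H$.
Hence it contains $(\phi(a),\psi(b))$, which is the only cell of $I\times J$ outside $H$.
\end{proof}

The next lemma is a special case of Hilton's theorem on outline Latin squares~\cite{Hilton}. We include the short proof.

\begin{lemma}
\label{outline}
Let $E=\bigsqcup_xE^x$ and $F=\bigsqcup_yF^y$ be partitions of two sets with $n$ elements, and suppose the numbers $m_{xy}=\#E^x\,\#F^y/n$ are integers.
Then there is a Latin square each of whose matchings has exactly $m_{xy}$ cells in $E^x\times F^y$, for all $x,y$.
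\end{lemma}
\begin{proof}
Fix $x$, and join each $c\in[n]$ to each index $y$ by $m_{xy}$ edges. Then $c$ has degree $\#E^x$.
Split the vertex $y$ into $\#F^y$ vertices of degree $\#E^x$.
By K\"onig's theorem, the resulting regular bipartite multigraph is a disjoint union of perfect matchings, which we index by $a\in E^x$.
Let $y(a,c)$ be the index to which $c$ is joined in the matching $a$. Do this for all $x$.

Now fix $y$. For each $a\in E$, there are $\#F^y$ values of $c$ with $y(a,c)=y$.
For each $c$, there are $m_{xy}$ such elements $a$ in $E^x$, hence $\#F^y$ in $E$.
So the pairs $(a,c)$ with $y(a,c)=y$ form a regular bipartite graph, which splits into perfect matchings indexed by $b\in F^y$.
Put $(a,b)$ in $\Sigma_c$ when $(a,c)$ is in the matching $b$. Then $(\Sigma_c)_{c\in[n]}$ is the required Latin square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{latin}]
We may assume $n\geq2$.
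Partition each $\cM_\alpha$ and each $\cN_\beta$ into bases.
Choose in each of them a basis as in Lemma~\ref{helly}, and a map onto it as in Lemma~\ref{colour}.
The choices for $\cM_\alpha$ do not depend on $\beta$, nor those for $\cN_\beta$ on $\alpha$.
Call the fibres of these maps \emph{colour classes}. Those in $T_\alpha$ have $d_\alpha$ elements, and those in $U_\beta$ have $e_\beta$ elements.

By \eqref{div}, Lemma~\ref{outline} applies to the colour classes.
Take the Latin square it provides, and move it by $\pi\times\pi'$, where $\pi$ and $\pi'$ are independent and uniformly distributed
among the permutations of $E$ and of $F$ that preserve each colour class.
Let $\Sigma$ be one of the $n$ resulting matchings.
It has exactly $t_{\alpha\beta}$ cells in each product of colour classes inside $T_\alpha\times U_\beta$, so it contains any given cell with probability $1/n$.
It has $t_{\alpha\beta}k_\alpha l_\beta$ cells in the whole block.
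By Edmonds' theorem, $\Sigma$ is faithful as soon as
\begin{equation}
\label{goal}
\#(\Sigma\cap Z)\leq t_{\alpha\beta}\,r(Z)
\end{equation}
for all $\alpha,\beta$ and all flats $Z$ of $\cP_{\alpha\beta}$, where $r$ is the rank in $\cP_{\alpha\beta}$.

Set $h=(k+l)^2$, so that $h\geq k_\alpha^2+l_\beta^2+1$.
If $\epsilon(Z)<1/h$, then by Lemmas~\ref{graded}, \ref{transfer} and~\ref{colour} the flat $Z$ meets at most $r(Z)$ products of colour classes.
So \eqref{goal} holds for every choice of $\pi$ and $\pi'$.

Suppose now $\epsilon(Z)\geq1/h$. By \eqref{gap}, the expectation of $\#(\Sigma\cap Z)$ is
\[
\#Z/n\leq t_{\alpha\beta}\,r(Z)-t_{\alpha\beta}/h.
\]
Reveal the $2n$ values of $\pi$ and $\pi'$ one at a time.
Given the earlier values, two possibilities for the next one are exchanged by composing with a transposition inside a colour class,
and this changes $\#(\Sigma\cap Z)$ by at most $2$.
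So each increment of the martingale of conditional expectations lies, given the past, in an interval of length $2$.
For $N$ increments in intervals of length $c$, the Azuma-Hoeffding inequality \cite[\S6]{McDiarmid} bounds the probability of an upward deviation $u$ by $\exp(-2u^2/(Nc^2))$.
Thus \eqref{goal} fails with probability at most
\[
\exp\Bigl(-\frac{t_{\alpha\beta}^2}{4nh^2}\Bigr)\leq n^{-2kl},
\]
by \eqref{large}.

A flat with $\epsilon(Z)>0$ has rank between $1$ and $kl-1$.
So it is determined, together with its block, by a spanning sequence of $kl-1$ cells, repetitions allowed.
There are at most $n^{2kl-2}$ such sequences, and $n$ matchings.
Hence all the matchings are faithful with probability at least $1-1/n$.
\end{proof}

\begin{remark}
Since the length does not grow, Corollary~\ref{corsst} can be iterated.
Let $A_1,\dots,A_m$ be semistable codes of length $n$, and let $K$ be the product of their dimensions.
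If $K\mid n$ and $n\geq8K^3(K+1)^4\log n$, then the coordinates of $A_1\tens\cdots\tens A_m$ split into $n^{m-1}$ sets,
each giving a semistable $[n,K]$-code $A_1*A_2^{\sigma_2}*\cdots*A_m^{\sigma_m}$.
\end{remark}

\section{Short codes}

We now return to codes, and drop hypothesis \eqref{large}.

\begin{theorem}
\label{short}
Let $A$ and $B$ be codes of length $n$ over a field $\F$, satisfying~\eqref{div}.
\begin{enumerate}[(i)]
\item If $\F$ has characteristic zero, then for some $m\geq1$ there is a list of $mn$ faithful matchings, repetitions allowed, covering each cell exactly $m$ times.
\item If $\F$ has characteristic $p$, with $p\geq k_\alpha+l_\beta$ for all $\alpha,\beta$, then each cell belongs to a faithful matching.
\end{enumerate}
\end{theorem}

The essential case is that of semistable codes of length $kl$, which is the next lemma.
The link between partitions into bases and representations of the symmetric group goes back to Gamas~\cite{Gamas} and Dias da Silva~\cite{DdS}.
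In characteristic zero, the existence of one suitable permutation is a short step from their work.
Control of the individual cells comes from restricting to the stabilizer of a point.

\begin{lemma}
\label{specht}
Let $n=kl$. Suppose the family $a_1,\dots,a_n\in\F^k$ can be partitioned into $l$ bases, and the family $b_1,\dots,b_n\in\F^l$ into $k$ bases.
For $\tau\in\fS_n$, set
\[
D(\tau)=\det(a_{\tau(1)}\tens b_1,\dots,a_{\tau(n)}\tens b_n).
\]
\begin{enumerate}[(i)]
\item If $\F=\C$, then $\sum_{\tau(j)=i}|D(\tau)|^2$ is positive and independent of $(i,j)$.
\item If $\F$ has characteristic $p\geq k+l$, then for all $(i,j)$ there is a $\tau$ with $\tau(j)=i$ and $D(\tau)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $n\geq2$.
Let $\fS_n$ act on multilinear forms in $x_1,\dots,x_n\in\F^k$ by $(\tau g)(x_1,\dots,x_n)=g(x_{\tau(1)},\dots,x_{\tau(n)})$.
Let $\cS$ be the span of the forms
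\begin{equation}
\label{brackets}
\prod_{s=1}^l\det(x_j:\,j\in C_s),
\end{equation}
where $(C_1,\dots,C_l)$ runs over the partitions of $[n]$ into sets of size $k$.
These forms are the polytabloids of the rectangular diagram with $k$ rows and $l$ columns, so $\cS$ is the Specht module of that diagram.

A rectangle has only one removable box.
By the branching rule \cite[Th.~9.3]{James}, which holds over any field,
the restriction of $\cS$ to $\fS_{n-1}$ is the Specht module of the rectangle without that box.
In characteristic zero it is irreducible.
Its hook lengths are at most $k+l-1$, so by the hook formula $(n-1)!/\dim\cS$ is prime to $p$ when $p\geq k+l$.
It then has defect zero, and is absolutely irreducible in characteristic $p$ as well \cite[\S16.4]{Serre}.
So in both cases $\cS$ is irreducible under the stabilizer $H_j$ of any $j\in[n]$.

Consider the form $f(x_1,\dots,x_n)=\det(x_1\tens b_1,\dots,x_n\tens b_n)$.
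Laplace expansion along the $l$ groups of $k$ rows writes $f$ as a linear combination of the forms \eqref{brackets}, so $f\in\cS$.
It is nonzero: take for $x_j$ the $s$-th standard basis vector whenever $b_j$ belongs to the $s$-th of the $k$ given bases.
Let $\xi:\cS\to\F$ be evaluation at $(a_1,\dots,a_n)$.
It is nonzero on the form \eqref{brackets} defined by the $l$ given bases.

We have $D(\tau)=\xi(\tau f)$, and the $\tau$ with $\tau(j)=i$ form a coset $\tau_0H_j$.
By irreducibility $H_jf$ spans $\cS$, so $\xi\circ\tau_0$ does not vanish on it. This proves~(ii).
Over $\C$, choose an $\fS_n$-invariant hermitian norm on $\cS$. Schur's orthogonality relations for $H_j$ give
\[
\sum_{\eta\in H_j}|\xi(\tau_0\eta f)|^2=\frac{(n-1)!}{\dim\cS}\,\|\xi\circ\tau_0\|^2\,\|f\|^2=\frac{(n-1)!}{\dim\cS}\,\|\xi\|^2\,\|f\|^2,
\]
which proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
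Choose generator matrices for $A$ and $B$.
In characteristic zero, their entries generate a field that embeds in $\C$, so we may assume $\F=\C$.
Let $V_\alpha$ and $W_\beta$ be the spans of the columns indexed by $E_\alpha$ and by $F_\beta$.
Then $\cM_\alpha$ and $\cN_\beta$ are represented by the images of their columns in $V_\alpha/V_{\alpha-1}$ and $W_\beta/W_{\beta-1}$.
The span of the blocks earlier than $T_\alpha\times U_\beta$ meets $V_\alpha\tens W_\beta$ in $V_{\alpha-1}\tens W_\beta+V_\alpha\tens W_{\beta-1}$.
So $\cP_{\alpha\beta}$ is represented by the tensor products of these images.

Partition each $\cM_\alpha$ into $d_\alpha$ bases and each $\cN_\beta$ into $e_\beta$ bases.
By \eqref{margins}, the bases of $\cM_\alpha$ can be dealt into packets $T_{\alpha\beta s}$ of $l_\beta$ bases each, indexed by $\beta$ and $1\leq s\leq t_{\alpha\beta}$.
Likewise the bases of $\cN_\beta$ can be dealt into packets $U_{\alpha\beta s}$ of $k_\alpha$ bases each.
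By Lemma~\ref{specht}, there is a bijection from $T_{\alpha\beta s}$ to $U_{\alpha\beta s}$ whose graph is a basis of $\cP_{\alpha\beta}$.
The union of these graphs is a faithful matching.

Let $(a,b)\in T_\alpha\times U_\beta$. We can deal the bases so that $a\in T_{\alpha\beta1}$ and $b\in U_{\alpha\beta1}$.
Then Lemma~\ref{specht}(ii) gives~(ii).

For (i), deal all the bases uniformly at random, independently for $A$ and for $B$.
Then choose each bijection with probability proportional to $|D|^2$.
The probability that $(a,b)\in T_{\alpha\beta s}\times U_{\alpha\beta s}$ for some $s$ is
\[
t_{\alpha\beta}\cdot\frac{l_\beta}{d_\alpha}\cdot\frac{k_\alpha}{e_\beta}=\frac{k_\alpha l_\beta}{n}.
\]
In that event, by Lemma~\ref{specht}(i), the cell $(a,b)$ is chosen with probability $1/(k_\alpha l_\beta)$.
So we have a probability distribution on faithful matchings for which each cell has probability $1/n$.
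Such distributions form a polytope defined over $\mathbb{Q}$. We take a rational point of it and clear denominators.
\end{proof}

\section{Counterexamples and discussion}

\begin{example}
\label{repetition}
Let $A=B$ be the direct sum of two repetition codes of length $m$, a semistable $[2m,2]$-code.
Then $A*B^\sigma$ is a direct sum of repetition codes of lengths $x,\,m-x,\,m-x,\,x$, for some $x$.
It is semistable of dimension $4$ only if $x=m/2$.
So the condition $kl\mid n$ cannot be dropped, however large $n$ is.
When $m$ is even, a uniformly random $\sigma$ succeeds with probability $\binom{m}{m/2}^2/\binom{2m}{m}$, which tends to $0$.
\end{example}

The next two examples satisfy $n=kl$, but have no faithful matching.
Thus Theorem~\ref{latin} needs some lower bound on the length, and Theorem~\ref{short} needs some condition on the characteristic.

\begin{example}
Let $A=B$ be the ternary $[4,2,3]$ tetracode, whose columns $a_i$ represent the four points of $\PP^1(\F_3)$. It is stable.
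Every permutation $\sigma$ of these points is induced by some $g\in\mathrm{GL}_2(\F_3)$.
The columns of $A*B^\sigma$ are then proportional to the $a_i\tens ga_i$, which lie in the image of the symmetric tensors under $1\tens g$.
So $\dim(A*B^\sigma)\leq3$ for all $\sigma$.
Here $p=k+l-1$, one less than the bound in Theorem~\ref{short}(ii).
\end{example}

\begin{example}
Over $\F_4$, let $A$ be the $[6,2]$-code with columns $a_1=(1,0)$, $a_2=(0,1)$ and $a_3=(1,1)$, each taken twice.
Let $B$ be the $[6,3,4]$ hexacode, whose columns form a hyperoval in $\PP^2(\F_4)$. Both codes are stable.

Each of the $15$ points off the hyperoval lies on three secants, which split the hyperoval into three pairs.
Different points give different splittings, and there are $15$ splittings in all. So the three secants of any splitting are concurrent.
Given $\sigma$, split the columns of $B$ according to the $a_i$ they are matched with, and let $u\neq0$ represent the common point of the secants.
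Then $a_1\tens u+a_2\tens u+a_3\tens u=0$ expands to a nontrivial relation among the six columns of $A*B^\sigma$.
So $\dim(A*B^\sigma)\leq5$ for all $\sigma$.
\end{example}

\begin{remark}
We do not claim that the threshold \eqref{large} is optimal, and two questions remain open.
The first is whether one can always take $m=1$ in Theorem~\ref{short}(i).
The second is whether, over every field, semistable codes with $kl\mid n$ and $n\geq2kl$ always have a faithful matching.
\end{remark}

\end{document}
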